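\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{cite}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\hfill $\Box$}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\qed\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\lft}{\text{\it left}}
\newcommand{\rgt}{\text{\it right}}
\newcommand{\low}{\text{\it low}}
\newcommand{\high}{\text{\it high}}

\begin{document}

\title{Inapproximability of Rectangular Layouts and Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em rectangular layout} represents the vertices of a graph by rectangles on the integer grid and its edges by contacts.
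Buchsbaum, Gansner, Procopiuc, and Venkatasubramanian proved that minimizing the area is NP-hard, gave an $O(n)$-approximation algorithm, and asked whether one can do better.
We show that their ratio is essentially optimal.
For every $\eps>0$, it is NP-hard to distinguish graphs that have a layout of area at most $n^{1+\eps}$ from graphs that require area at least $n^{2-\eps}$, even when the maximum degree is at most $14$.
The minimum height is likewise NP-hard to approximate within $n^{1-\eps}$.

We also answer their question about {\em rectangular duals}, the layouts without gaps.
Finding a dual of minimum area is NP-hard, and so is approximating the minimum within any constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A {\em rectangular layout} of a graph assigns an axis-parallel rectangle to every vertex.
The rectangles have disjoint interiors, and two of them share a piece of boundary exactly when their vertices are adjacent.
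Graphs that have such a layout are the {\em contact graphs} of rectangles.
Layouts, and the gap-free layouts called {\em rectangular duals}, serve as models for floorplans and rectangular maps.
When the coordinates are integers, a basic goal is to keep the bounding box small.

Buchsbaum, Gansner, Procopiuc, and Venkatasubramanian \cite{bgpv} proved that minimizing the area of a layout is NP-hard.
They also showed how to construct, in linear time, a layout of area $O(n^2)$ for any contact graph on $n$ vertices.
Every layout has area at least $n$, so this is an $O(n)$-approximation algorithm.
They asked how hard the area is to approximate, whether the smaller of the two dimensions is easier to approximate, and whether the problem remains NP-hard for rectangular duals.

We answer these three questions.
Unless ${\rm P}={\rm NP}$, the exponent in the ratio $O(n)$ cannot be lowered, either for the area or for the smaller dimension.
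For duals the problem is NP-hard and has no constant-factor approximation algorithm.

\subsection{Relationship to Prior Work}

The hardness proof of Buchsbaum et al.\ \cite[Thm.~6.3]{bgpv} encodes a numerical packing problem.
An unsolvable instance is only shown to cost one additional row or column.
We know of no later inapproximability result for layouts or duals, and of no better approximation ratio for general contact graphs.
We take from that paper the {\em ladder}, a subgraph that must be long in one direction, and the idea of using ladders to control the shape of a layout.

Several neighboring problems are known to be hard.
N\"ollenburg, Prutkin, and Rutter \cite{npr} prove hardness results for duals when bounds on the contact lengths are part of the input; our graphs carry no weights.
Patrignani \cite{pat} shows that compacting a planar orthogonal drawing is NP-hard.
Bannister, Eppstein, and Simons \cite{bes} rule out ratios of $n^{1/2-\eps}$ and $n^{1/3-\eps}$ for variants of orthogonal compaction.
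Their reductions from graph coloring depend on edge crossings, which layouts do not have.

In a layout of small height, every long ladder must lie horizontally.
Ladders therefore let us prescribe directions, and our main reduction starts from a drawing problem with prescribed directions.
This is {\em HV-planarity}, which Didimo, Liotta, and Patrignani \cite{dlp} proved NP-complete, building on work of Garg and Tamassia \cite{gt}.

Duals call for a different approach, because Eppstein and Mumford \cite{em} can find a dual with prescribed contact directions in polynomial time.
We instead relate duals to bipolar orientations, using the tessellations of Tamassia and Tollis \cite{tt89}.
Sadasivam and Zhang \cite{sz} proved that minimizing the longest path in a bipolar orientation of a plane graph is NP-hard.
We need a gap version of this statement.
We obtain it by repeated substitution, the method that Karger, Motwani, and Ramkumar \cite{kmr} applied to the longest path problem.

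\subsection{Our Results}

The following hold for every fixed $\eps>0$.

\begin{itemize}
\item It is NP-hard to distinguish graphs with a layout of height at most $n^{\eps}$ and area at most $n^{1+\eps}$ from graphs whose layouts all have width and height at least $n^{1-\eps}$.
This is true even for graphs of maximum degree at most $14$ (Theorem~\ref{thm:main}).

\item Consequently, it is NP-hard to approximate the minimum area or the minimum dimension within $n^{1-\eps}$.
Under the exponential time hypothesis (ETH), there is a constant $C$ such that even the ratio $n/\log^C n$ is unattainable (Corollary~\ref{cor:ratio}).
The ratio of Buchsbaum et al.\ is then optimal up to a polylogarithmic factor.

\item It is NP-hard to approximate the minimum area or the minimum dimension of a rectangular dual within any constant.
Under ETH, there is a constant $c>0$ such that the ratio $n^{c/\log\log n}$ is unattainable (Theorem~\ref{thm:dual}).
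\end{itemize}

\paragraph{Paper Outline.}
Section~\ref{sec:defn} fixes terminology.
Section~\ref{sec:stiff} develops subgraphs whose shape is forced in every layout.
We use them in Section~\ref{sec:graphs} to prove the bounds for layouts and in Section~\ref{sec:duals} to prove the bounds for duals.
Section~\ref{sec:conc} lists what remains open.

\section{Definitions}
\label{sec:defn}

All rectangles are closed and axis-parallel, with integer corners and positive area.
We write $X(r)$ and $Y(r)$ for the projections of a rectangle $r$ on the two axes.
Two rectangles with disjoint interiors {\em touch} if they share a segment of positive length.
Two intervals {\em abut} if they have exactly one common point.

\begin{definition}[Layouts and Duals]
A {\em weak layout} of a graph assigns rectangles with pairwise disjoint interiors to its vertices so that adjacent vertices touch.
The layout is {\em strong} if no other pairs touch.
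A {\em rectangular dual} is a strong layout that tiles its bounding box and has no point common to four rectangles.
\end{definition}

We use the same name for a vertex and its rectangle.
The {\em width}, {\em height}, and {\em area} of a layout are those of its bounding box.
Exchanging the axes turns a layout into a layout, so minimizing the width, the height, or the smaller of the two is a single problem.
We call its optimum the {\em minimum dimension}.
A weak layout of a graph restricts to a weak layout of every subgraph.
We prove lower bounds for weak layouts and construct strong layouts, so our results apply to both kinds.

ETH \cite{ip} asserts that 3-SAT requires time exponential in the number of variables.
We use only the following consequence: for every NP-complete problem there is a $\delta>0$ such that instances of size $m$ cannot be decided in time $2^{O(m^\delta)}$.
Logarithms are to base $2$.

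\section{Stiff Subgraphs}
\label{sec:stiff}

A {\em framed graph} is a graph with a distinguished 4-cycle $(a,l,b,r)$.
We call $a$ and $b$ its {\em struts}, $l$ and $r$ its {\em ends}, and all other vertices {\em inner}.

\begin{definition}[Stiffness]
A framed graph is {\em $k$-stiff} if in each of its weak layouts the inner vertices tile a rectangle, called the {\em room}, such that
\begin{enumerate}
\item two opposite sides of the room lie on $a$ and $b$ and have length at least $k$; and
\item the other two sides lie on $l$ and $r$.
\end{enumerate}
The room is {\em horizontal} if the sides on $a$ and $b$ are horizontal.
\end{definition}

In a layout of height less than $k$, the room of every $k$-stiff subgraph is horizontal.

To construct layouts we use fillings.
A {\em $w\times h$ filling} of a framed graph is a rectangular dual of its inner vertices, of width $w$ and height $h$, in which the rectangles along the top, bottom, left, and right sides are exactly the inner neighbors of $a$, $b$, $l$, and $r$, respectively.
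By duplicating rows and columns, we can stretch a filling to any larger width and height.

\subsection{Ladders}

The {\em $k$-ladder} is the framed graph formed by a path $(l=z_0,z_1,\ldots,z_k,z_{k+1}=r)$ and two struts adjacent to every vertex of the path.
It has a $k\times1$ filling.
The next lemma is a variant of \cite[Lem.~4.2]{bgpv}.

\begin{lemma}
\label{lem:ladder}
For $k\geq3$, the $k$-ladder is $k$-stiff.
\end{lemma}
\begin{proof}
We first show that $a$ and $b$ are disjoint.
Otherwise $S=a\cap b$ is a segment, possibly a single point.
Three pairwise intersecting intervals have a common point.
Applying this on each axis shows that every $z_j$ meets $S$.
Each point of $S$ other than its endpoints is interior to $a\cup b$, so every $z_j$ contains an endpoint of $S$.
A point lies in at most four rectangles, and here two of them are $a$ and $b$.
There are thus at most four $z_j$'s, contrary to $k\geq3$.

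Hence the projections of $a$ and $b$ on some axis are disjoint.
By symmetry, assume that $Y(a)\cap Y(b)=\emptyset$, and let $I$ be the closed interval between them.
Every $Y(z_j)$ contains $I$, so the intervals $X(z_j)$ have disjoint interiors.
Consecutive ones intersect.
They therefore abut and appear in the order $X(z_0),\ldots,X(z_{k+1})$ or its reverse.
Both $X(a)$ and $X(b)$ meet the first and the last of these intervals, so both contain $J=X(z_1)\cup\cdots\cup X(z_k)$.
It follows that $Y(z_j)=I$ for $1\leq j\leq k$.
The room is $J\times I$, and $J$ has length at least $k$.
\end{proof}

\subsection{Braces}

The struts of a long ladder have high degree.
We build a substitute of bounded degree using three operations on framed graphs.
\begin{itemize}
\item {\em Adding an end.} A new vertex adjacent to $a$, $l$, and $b$ takes over the role of $l$, which becomes inner. The same can be done at $r$.
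\item {\em Adding a strut.} A new vertex adjacent to $l$, $a$, and $r$ takes over the role of $a$, which becomes inner. The same can be done at $b$.
\item {\em Joining.} Given two framed graphs, identify their struts $a$, identify their struts $b$, and identify the end $r$ of the first with the end $l$ of the second. Merge parallel edges. The common end $z$ becomes inner.
\end{itemize}

\begin{lemma}
\label{lem:ops}
Adding an end or a strut to a $k$-stiff graph yields a $k$-stiff graph.
Joining two $k$-stiff graphs yields a $2k$-stiff graph.
\end{lemma}
\begin{proof}
Suppose we add an end $l'$.
By symmetry, assume that the old room $J\times I$ is horizontal and has $l$ on its left.
Since $l'$ meets $a$ and $b$, the interval $Y(l')$ contains $I$, as does $Y(l)$.
Hence $X(l')$, $X(l)$, and $J$ have disjoint interiors.
Because $l'$ touches $l$ and $J$ abuts $X(l)$ on the right, $X(l')$ abuts $X(l)$ on the left.
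Both $X(a)$ and $X(b)$ meet $X(l')$ and contain $J$, so they contain $X(l)$.
Thus $Y(l)=I$, and $l$ together with the old room forms the new room.
Adding a strut is handled by the same argument with the axes exchanged, and it does not change the length of the sides on the struts.

For a join, assume that the first room is horizontal with $y$-projection $I$.
Then $X(a)$ and $X(b)$ overlap, so the second room is also horizontal, and its $y$-projection is also $I$.
The two rooms do not overlap, so they lie on opposite sides of $z$.
Hence $X(a)$ and $X(b)$ contain $X(z)$, and $Y(z)=I$.
The two rooms and $z$ form the new room.
\end{proof}

To {\em wrap} a framed graph, add an end on each side and then a strut on each side.
Let the {\em brace} $B_0$ be the wrapped 3-ladder.
Obtain the brace $B_{i+1}$ by joining two copies of $B_i$ and wrapping the result.
See Figure~\ref{fig:gadgets}(a).

\begin{lemma}
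\label{lem:brace}
The brace $B_i$ is $2^i$-stiff, has $12\cdot2^i-1$ vertices, and has an $(8\cdot2^i)\times(2i+3)$ filling.
Its struts have degree $3$, its ends have degree $5$, and its inner vertices have degree at most $8$.
\end{lemma}
\begin{proof}
Stiffness follows from Lemmas~\ref{lem:ladder} and~\ref{lem:ops}.
The brace $B_0$ has 11 vertices, and $|B_{i+1}|=2|B_i|+1$.
There is a $5\times3$ filling of $B_0$.
A $w\times h$ filling of $B_i$ gives a $(2w+3)\times(h+2)$ filling of $B_{i+1}$, as in Figure~\ref{fig:gadgets}(a).
Thus $B_i$ has a filling of width $8\cdot2^i-3$ and height $2i+3$, which we stretch.

Wrapping creates struts of degree 3 and ends of degree 5.
It raises the degrees of the old struts by 3 and those of the old ends by 1.
Before wrapping, the struts have degree 5 and the ends have degree at most 5.
The common end of a join has degree 8.
\end{proof}

\begin{figure}[t]
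\begin{center}
\setlength{\unitlength}{3.6mm}
\begin{picture}(41,13)(0,-2)
\put(0,8){\framebox(15,1){$a$}}
\put(0,2){\framebox(15,1){$b$}}
\put(0,3){\framebox(1,5){$l$}}
\put(1,3){\framebox(6,5){room of $B_i$}}
\put(7,3){\framebox(1,5){$z$}}
\put(8,3){\framebox(6,5){room of $B_i$}}
\put(14,3){\framebox(1,5){$r$}}
\put(0,-2){\makebox(15,1){(a)}}
\put(26,4){\framebox(8,3){central room}}
\put(19,4){\framebox(7,3){$q_2$}}
\put(34,4){\framebox(7,3){$q_1$}}
\put(25,7){\framebox(10,4){$p_1$}}
\put(25,0){\framebox(10,4){$p_2$}}
\put(35,7){\framebox(5,3){room}}
\put(40,7){\framebox(1,3){}}
\put(35,10){\framebox(6,1){}}
\put(20,7){\framebox(5,3){room}}
\put(19,7){\framebox(1,3){}}
\put(19,10){\framebox(6,1){}}
\put(35,1){\framebox(5,3){room}}
\put(40,1){\framebox(1,3){}}
\put(35,0){\framebox(6,1){}}
\put(20,1){\framebox(5,3){room}}
\put(19,1){\framebox(1,3){}}
\put(19,0){\framebox(6,1){}}
\put(19,-2){\makebox(22,1){(b)}}
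\end{picture}
\end{center}
\caption{(a) A filling of $B_{i+1}$. The labels refer to the joined graph before wrapping.
(b) A layout of a cell. The unlabeled rectangles are the new struts and ends of the corner braces.}
\label{fig:gadgets}
\end{figure}

\section{Layouts for General Graphs}
\label{sec:graphs}

\subsection{Background}

An {\em HV-graph} is a graph in which every edge is labeled H or V.
An {\em HV-drawing} is a planar drawing in which every H-edge is a horizontal segment and every V-edge is a vertical segment.

\begin{fact}[Didimo, Liotta, and Patrignani \cite{dlp}]
\label{fac:hv}
Deciding whether an HV-graph has an HV-drawing is NP-complete.
\end{fact}

Components can be treated separately, so we assume that the HV-graph is connected and has an edge.
We also assume that each vertex has at most two H-edges and at most two V-edges, since otherwise there is no drawing.

\begin{fact}[Tamassia \cite{tam}]
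\label{fac:angles}
Let a connected plane graph have a positive multiple of $90^\circ$ assigned to each corner of each face.
Suppose that the angles at every vertex sum to $360^\circ$.
Suppose also that the sum of $180^\circ-\theta$ over the angles $\theta$ of a face is $360^\circ$ for every inner face and $-360^\circ$ for the outer face.
Then the graph has a planar drawing with these angles in which every edge is a horizontal or vertical segment.
\end{fact}

\subsection{Cells}

Fix an integer $i\geq1$, and put
\[
N=2^i,\qquad w=8N,\qquad h=2i+3 .
\]
In this section every brace is a copy of $B_i$.
It is $N$-stiff and has a $w\times h$ filling.

A {\em cell} consists of five braces; see Figure~\ref{fig:gadgets}(b).
The {\em central brace} has struts $p_1,p_2$ and ends $q_1,q_2$.
We call these four vertices the {\em ports}.
For each $j,k\in\{1,2\}$ there is a {\em corner brace} that has $p_j$ as an end and $q_k$ as a strut.
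Its other vertices are new, and it shares the edge $p_jq_k$ with the central brace.

In a weak layout, the {\em inner side} of a port is the side that borders the central room.
The opposite side is its {\em outer side}.

\begin{lemma}
\label{lem:cell}
Suppose that all five rooms of a cell are horizontal in some weak layout.
Then no rectangle outside the cell touches a port along its inner side.
\end{lemma}
\begin{proof}
Let the central room be $[x_0,x_1]\times[y_0,y_1]$.
Let $p$ be the port above it and $q$ the port to its right.
Then
\[
X(p)\supseteq[x_0,x_1],\qquad \min Y(p)=y_1,\qquad
Y(q)\supseteq[y_0,y_1],\qquad \min X(q)=x_1 .
\]
The room $Q$ of the corner brace at $p$ and $q$ has a horizontal side on $q$ and a vertical side on $p$.
Hence $X(Q)\subseteq X(q)$ and $Y(Q)\subseteq Y(p)$.
By the first inclusion, $Q$ lies to the right of $x_1$, so it is attached to the right side of $p$, and $\max X(p)\in X(q)$.
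By the second, $Q$ lies above $y_1$, so it is attached to the top side of $q$, and $\max Y(q)\in Y(p)$.
Therefore
\[
[x_1,\max X(p)]\times\{y_1\}\subseteq q
\qquad\text{and}\qquad
\{x_1\}\times[y_1,\max Y(q)]\subseteq p .
\]
The other three corners are symmetric.
The inner side of each port is thus covered by the central room and the other ports, and any further rectangle touching it would overlap one of these.
\end{proof}

\subsection{Hardness of Approximating Optimal Layouts}

Let $D$ be an HV-graph on $m$ vertices.
The graph $G(D,i)$ has the following parts:
\begin{itemize}
\item a cell for each vertex of $D$;
\item for each V-edge $uv$, a brace whose struts are a port $p_j$ of $u$ and a port $p_k$ of $v$;
\item for each H-edge $uv$, a brace whose ends are a port $q_j$ of $u$ and a port $q_k$ of $v$.
\end{itemize}
We call the braces of the last two kinds {\em links}.
Their remaining vertices are new.
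The ports are chosen arbitrarily, subject to no port being used by two links.

There are at most $7m$ braces, and the $m$ central braces are disjoint.
The number $n$ of vertices therefore satisfies
\begin{equation}
\label{eq:size}
11Nm\leq n\leq 84Nm .
\end{equation}
A port $p_j$ has degree at most $3+5+5-2+3=14$, and a port $q_k$ has degree at most $5+3+3-2+5=14$.
All other vertices have degree at most 8.

\begin{lemma}
\label{lem:redux}
If $D$ has an HV-drawing, then $G(D,i)$ has a strong layout of width at most $5n$ and height at most $6hm$.
If $D$ has no HV-drawing, then every weak layout of $G(D,i)$ has width and height at least $N$.
\end{lemma}
\begin{proof}
Assume that $D$ has an HV-drawing.
Replacing coordinates by their ranks, we may assume that the vertices lie in $\{0,\ldots,m-1\}^2$.
Multiply the $x$-coordinates by $6w$ and the $y$-coordinates by $6h$.

Lay out each cell as in Figure~\ref{fig:gadgets}(b), centered at its vertex.
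Relative to that center, use the following rectangles and their mirror images in the two axes.
\[
\begin{array}{ll}
\text{central room} & [-w,\,w]\times[-h,\,h]\\
\text{top port} & [-w-1,\,w+1]\times[h,\,2h+1]\\
\text{right port} & [w,\,2w+2]\times[-h,\,h]\\
\text{corner room} & [w+1,\,2w+1]\times[h,\,2h]\\
\text{new end of the corner brace} & [2w+1,\,2w+2]\times[h,\,2h]\\
\text{new strut of the corner brace} & [w+1,\,2w+2]\times[2h,\,2h+1]
\end{array}
\]
Each room is large enough for a filling.
The result is a strong layout of the cell that tiles a box of size $(4w+4)\times(4h+2)$.
The two V-edges at a vertex leave it in opposite directions, as do the two H-edges.
We can therefore reflect the cell so that each port used by a link faces in the direction of its edge.

For a V-edge, take the strip of width $2w-2$ that is centered on the edge and runs between the two cells.
Its first and last columns are the ends of the link.
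The rest is the room, which has width $2w-4\geq w$ and height at least $2h-2\geq h$.
For an H-edge, take the strip of height $2h-2$ between the two cells.
Its first and last rows are the struts of the link.
The rest is the room, which has width at least $2w-4\geq w$ and height $2h-4\geq h$.
Insert fillings in these rooms.

A link meets the cells of its endpoints only in its two ports, and links that share a cell are disjoint apart from that cell.
Any other two cells or links come from disjoint points or segments of the drawing.
These are at least $6w$ apart horizontally or at least $6h$ apart vertically.
Since $6w>4w+4$ and $6h>4h+2$, the corresponding parts of the layout are disjoint.
The layout is thus strong.
Its height is at most $6hm$.
Its width is at most $6wm=48Nm\leq5n$, by (\ref{eq:size}).

Conversely, assume that $G(D,i)$ has a weak layout with one dimension less than $N$.
Exchanging the axes if necessary, let this be the height.
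Then all rooms are horizontal.
The room of a V-link has its horizontal sides on two ports $p_j$, and the room of an H-link has its vertical sides on two ports $q_k$.
By Lemma~\ref{lem:cell}, every link room is attached to the outer sides of its two ports.

We now draw $D$.
Put each vertex at the center of its central room.
Consider a V-edge $uv$, and suppose that its port at $u$ lies above the central room of $u$; the other case is symmetric.
The link room then stands on that port, the port at $v$ stands on the link room, and the central room of $v$ stands on the port at $v$.
Draw the edge upward through these five rectangles, following the vertical center line of each of the three rooms.
Inside each of the two ports, move from one center line to the next by a horizontal step, if one is needed.
Draw the H-edges in the same way with the axes exchanged.

No port or link room is used by two edges, so this drawing is planar.
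V-edges leave their vertices vertically and H-edges horizontally.
Each step inside a port consists of one left turn and one right turn, so the bends contribute nothing to the total turning of any face.
The angles at the vertices therefore satisfy the hypotheses of Fact~\ref{fac:angles}, and $D$ has a drawing with the same angles and no bends.
In it, two edges with a common vertex are perpendicular exactly when their labels differ.
As $D$ is connected, this drawing or its rotation by $90^\circ$ is an HV-drawing.
\end{proof}

\begin{theorem}
\label{thm:main}
For every fixed $\eps>0$, it is NP-hard to distinguish the following two cases for an $n$-vertex graph $G$ of maximum degree at most $14$.
\begin{enumerate}
\item $G$ has a strong layout of height at most $n^{\eps}$ and area at most $n^{1+\eps}$.
\item Every weak layout of $G$ has width and height at least $n^{1-\eps}$.
\end{enumerate}
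\end{theorem}
\begin{proof}
Given $D$, take the least $i\geq1$ with $2^{\eps i}\geq30m(2i+3)$.
Then $N$ is polynomial in $m$, so $G=G(D,i)$ can be built in polynomial time.
Moreover $n^\eps\geq N^\eps\geq30hm\geq84m$.

Apply Lemma~\ref{lem:redux}.
If $D$ has an HV-drawing, then $G$ has a strong layout of height at most $6hm\leq n^\eps$ and area at most $30hmn\leq n^{1+\eps}$.
Otherwise, by (\ref{eq:size}), both dimensions of every weak layout are at least $N\geq n/(84m)\geq n^{1-\eps}$.
The theorem follows from Fact~\ref{fac:hv}.
\end{proof}

\begin{corollary}
\label{cor:ratio}
Consider the problem of minimizing the area, or the minimum dimension, of a strong or weak layout of a contact graph of maximum degree at most $14$.
\begin{enumerate}
\item Unless ${\rm P}={\rm NP}$, no polynomial-time algorithm achieves the ratio $n^{1-\eps}$ for any $\eps>0$.
\item Under ETH, there is a constant $C$ such that no polynomial-time algorithm achieves the ratio $n/\log^C n$.
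\end{enumerate}
\end{corollary}
\begin{proof}
Contact graphs can be recognized in linear time \cite[Thm.~4.1]{bgpv}.
If $G(D,i)$ is not one, then $D$ has no HV-drawing, so it is enough that the algorithm works on contact graphs.
Part 1 now follows from Theorem~\ref{thm:main}, applied with $\eps/4$.

For part 2, choose $\delta>0$ so that HV-planarity cannot be decided in time $2^{O(m^\delta)}$, and put $i=\lceil m^{\delta/2}\rceil$.
Time polynomial in $n$ is then $2^{O(m^{\delta/2})}$.
By Lemma~\ref{lem:redux} and (\ref{eq:size}), the optima in the two cases differ by a factor $\Omega(n/(hm^3))$ for either objective.
Since $\log n\geq i$, we have $h=O(\log n)$ and $m\leq\log^{2/\delta}n$.
Thus $C=2+6/\delta$ suffices.
\end{proof}

Buchsbaum et al.\ also consider minimizing the width subject to a bound on the height \cite[Cor.~6.4]{bgpv}.
Theorem~\ref{thm:main} shows that it is NP-hard to find any feasible layout for that problem, even if the bound may be exceeded by a factor of $n^{1-\eps}$.

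\section{Rectangular Duals}
\label{sec:duals}

\subsection{Duals and Bipolar Orientations}

A {\em network} is a plane graph $M$ with two {\em poles} $s$ and $t$ on its outer face, such that adding the edge $st$ in that face gives a simple 2-connected graph $M^+$.
By the {\em faces} of the network we mean those of $M^+$.
An orientation of $M$ is {\em bipolar} if it is acyclic, $s$ is its only source, and $t$ is its only sink.
Let $\lambda(M)$ be the minimum, over all bipolar orientations, of the number of edges in a longest directed path.
Reversing all edges shows that exchanging the poles does not change $\lambda(M)$.

Suppose that $M$ has $\mu$ edges, and put $k=2\mu+1$ and $K=k\mu$.
The graph $G(M)$ has a vertex for each vertex and each face of $M$.
For each edge $uv$ of $M$, with incident faces $f$ and $g$, it contains a ladder with struts $u,v$, ends $f,g$, and new inner vertices.
One arbitrarily chosen edge receives a $K$-ladder, and all others receive $k$-ladders.
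By Euler's formula, $G(M)$ has $(\mu+3)+(\mu-1)k+K\leq2K$ vertices.

The following lemma comes from thickening the segments in a tessellation of $M$ \cite{tt89}.
The details are in Appendix~\ref{app:proofs}.

\begin{lemma}
\label{lem:tess}
$G(M)$ has a rectangular dual of height $2\lambda(M)+1$ and width at most $2K$.
\end{lemma}

No layout is much better.

\begin{lemma}
\label{lem:lower}
In every weak layout of $G(M)$, both dimensions are at least $2\lambda(M)+1$, and one of them is at least $K$.
\end{lemma}
\begin{proof}
The second claim is Lemma~\ref{lem:ladder} for the $K$-ladder.
For the first, it suffices by symmetry to bound the height.
Since $k\geq2\lambda(M)+1$, we may assume that the height is less than $k$, so that all rooms are horizontal.
Direct each edge of $M$ from the lower strut of its ladder to the upper strut.
This orientation is acyclic.
A directed path with $j$ edges gives $j+1$ struts and $j$ rooms whose $y$-projections have disjoint interiors, so the height is at least $2j+1$.
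It remains to show that the orientation or its reverse is bipolar.

Suppose that a vertex $u\notin\{s,t\}$ is a source.
The rooms of all edges at $u$ then stand on the top side of $u$.
Let $e$ be the edge whose room is leftmost, and let $f$ be the end on the left of that room.
The face $f$ has a second edge $e'$ at $u$, and $e'$ belongs to $M$ because $u$ is not a pole.
The room of $e'$ has a vertical side on $f$.
If it lies to the left of $f$, this contradicts the choice of $e$.
If it lies to the right of $f$, it has the same lower left corner as the room of $e$, and the two rooms overlap.
Hence $u$ is not a source, and by symmetry it is not a sink.
An acyclic orientation has a source and a sink, so one pole is the only source and the other is the only sink.
\end{proof}

\subsection{Hardness of Approximating Optimal Duals}

It is NP-complete to decide whether a 3-connected cubic planar graph $C$ is Hamiltonian \cite{gjt}.
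Given $C$, replace each vertex by a triangle, and mark one edge of each triangle.
The resulting graph $C'$ is again 3-connected, cubic, and planar, so its planar dual is simple and 3-connected.
Let $st$ be the dual of one marked edge, and let $F$ be the set of duals of the other marked edges.
Deleting $st$ from the planar dual of $C'$ leaves a network $P$ with poles $s$ and $t$.

We use the $st$-numbering theorem \cite{lec}: if $uv$ is an edge of a connected graph with no cut vertex, then the vertices can be ordered from $u$ to $v$ so that every other vertex has both an earlier and a later neighbor.

\begin{lemma}
\label{lem:base}
$C$ is Hamiltonian if and only if $P$ has a bipolar orientation in which no directed path contains two edges of $F$.
\end{lemma}
\begin{proof}
A Hamiltonian cycle of $C$ can be routed through each triangle of $C'$ so as to use the marked edge, either directly or by way of the third vertex.
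Conversely, a cycle of $C'$ through all marked edges uses exactly two of the three edges leaving each triangle, so it gives a Hamiltonian cycle of $C$.
The cycles of $C'$ are dual to the {\em bonds} of $P^+$, that is, to the edge cuts whose two sides are connected.
Hence $C$ is Hamiltonian if and only if some bond of $P^+$ contains $F\cup\{st\}$.

Suppose that such a bond exists, with sides $A\ni s$ and $\bar A\ni t$.
Contract $\bar A$ in $P^+$ to one vertex.
The result has no cut vertex, because $A$ is connected and $P^+$ is 2-connected.
Take an $st$-numbering of it from $s$ to the contracted vertex; this orders $A$.
Order $\bar A$ in the same way, ending at $t$, by contracting $A$.
Concatenate the two orders and direct every edge of $P$ forward.
Every vertex other than the poles has an earlier and a later neighbor, so the orientation is bipolar.
All edges of the bond lead from $A$ to $\bar A$, so a directed path contains at most one of them.

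Conversely, take a bipolar orientation as in the statement.
Let $A$ consist of the vertices from which the tail of an edge of $F$ is reachable, including those tails.
Then $s\in A$ and $t\notin A$, and no edge of $F$ has its head in $A$.
Every vertex of $A$ is reached from $s$ by a directed path, and this path stays in $A$.
Every other vertex reaches $t$ by a directed path, and this path avoids $A$.
Thus $A$ defines a bond that contains $F\cup\{st\}$.
\end{proof}

Let $m$ be the number of edges of $P$, and let $M_0$ be a path with $m$ edges whose endpoints are its poles.
For $d\geq1$, obtain $M_d$ from $P$ by replacing each edge of $F$ with a copy of $M_{d-1}$, identifying the poles of the copy with the endpoints of the edge.
Then $M_d$ is a network with at most $m^{d+1}$ edges.

\begin{lemma}
\label{lem:amplify}
If $C$ is Hamiltonian, then $\lambda(M_d)\leq(d+1)m$.
Otherwise $\lambda(M_d)\geq2^dm$.
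\end{lemma}
\begin{proof}
Both bounds hold for $d=0$, and we proceed by induction.
If $C$ is Hamiltonian, orient $P$ as in Lemma~\ref{lem:base}, and orient each copy of $M_{d-1}$ optimally in the direction of the edge that it replaces.
The result is bipolar.
A longest directed path runs from $s$ to $t$ and passes through at most one copy, so $\lambda(M_d)\leq\lambda(M_{d-1})+m$.

Suppose that $C$ is not Hamiltonian, and take any bipolar orientation of $M_d$.
Within a copy of $M_{d-1}$, only the two poles can be sources or sinks.
The copy is therefore oriented bipolarly from one of its poles to the other.
Giving the replaced edge that direction yields a bipolar orientation of $P$.
By Lemma~\ref{lem:base}, some directed path in $P$ contains two edges of $F$.
A longest directed path in a copy joins its two poles, and substituting such paths shows that $\lambda(M_d)\geq2\lambda(M_{d-1})$.
\end{proof}

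\begin{theorem}
\label{thm:dual}
Consider the problem of minimizing the area, or the minimum dimension, of a rectangular dual of an $n$-vertex graph that has one.
No polynomial-time algorithm achieves
\begin{enumerate}
\item a constant ratio, unless ${\rm P}={\rm NP}$;
\item the ratio $2^{\log^{1-\eps}n}$ for a fixed $0<\eps<1$, unless every problem in NP can be solved in quasi-polynomial time;
\item the ratio $n^{c/\log\log n}$ for a suitable constant $c>0$, unless ETH fails.
\end{enumerate}
The same holds for strong and weak layouts of such graphs.
\end{theorem}
\begin{proof}
Consider $G(M_d)$.
Since $m\geq6$, it has $n\leq2K\leq6m^{2d+2}\leq m^{2d+3}$ vertices, and it can be built in time $m^{O(d)}$.
Apply Lemmas~\ref{lem:tess}, \ref{lem:lower}, and~\ref{lem:amplify}.
If $C$ is Hamiltonian, then $G(M_d)$ has a dual of height at most $3(d+1)m$ and area at most $6(d+1)mK$.
Otherwise every weak layout has both dimensions greater than $2^{d+1}m$ and area greater than $2^{d+1}mK$.
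For either objective, an algorithm with ratio at most $2^d/(3(d+1))$ therefore decides whether $C$ is Hamiltonian.

For part 1, take $d$ to be a large constant.
For part 2, take $d=\lceil\log^{2/\eps}m\rceil$.
Then $\log n=O(d^{1+\eps/2})$, so $\log^{1-\eps}n=o(d)$, and the running time is quasi-polynomial in $m$.
For part 3, choose $\delta>0$ so that Hamiltonicity of $C$ cannot be decided in time $2^{O(m^\delta)}$, and take $d=\lceil m^{\delta/2}\rceil$.
The running time is $2^{o(m^\delta)}$.
Also $\log n=O(d\log d)$, and hence $\log n/\log\log n=O(d)$, so a sufficiently small $c$ works.
\end{proof}

\section{Conclusion}
\label{sec:conc}

Unless ${\rm P}={\rm NP}$, the best polynomial-time approximation ratio for the area of a rectangular layout is $n^{1-o(1)}$, and the same is true of the minimum dimension.
Bounding the degree does not help.
For rectangular duals, both problems are NP-hard to approximate within any constant.

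Three questions remain.
First, our bounds do not exclude a ratio such as $n/\log n$.
Is any ratio $o(n)$ attainable for the area?
Second, our lower bound for duals is far from the $O(n)$ upper bound.
The graphs of Section~\ref{sec:graphs} can be embedded in many ways, while those of Section~\ref{sec:duals} are triangulated inside a 4-cycle and offer no such freedom.
Is it NP-hard to approximate the area of a dual within some fixed power of $n$?
Finally, our gadgets depend on cycles and say nothing about trees.
Can the $O(\log n)$ ratio for trees \cite{bgpv} be lowered to a constant?

\appendix

\section{Proof of Lemma \ref{lem:tess}}
\label{app:proofs}

\noindent
{\bf Lemma \ref{lem:tess}}~{\em $G(M)$ has a rectangular dual of height $2\lambda(M)+1$ and width at most $2K$.}\\[1ex]
\begin{proof}
Fix a bipolar orientation whose longest directed path has $\lambda=\lambda(M)$ edges.
Every edge of $M$ has a left face and a right face.
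Of the two faces at $st$, let $f_L$ be the one to the left of $M$ and $f_R$ the one to its right.
We use three standard properties of bipolar orientations \cite{rt,tt86}.
\begin{enumerate}
\item At each vertex $u\notin\{s,t\}$, the incoming edges are consecutive and so are the outgoing edges.
The two groups are separated by faces $\lft(u)$ and $\rgt(u)$.
\item Each face $f$ is bounded by two directed paths from a vertex $\low(f)$ to a vertex $\high(f)$.
For $f_L$ and $f_R$, one of these paths is the edge from $s$ to $t$.
\item Directing the dual of each edge of $M$ from its left face to its right face gives an acyclic digraph with unique source $f_L$ and unique sink $f_R$.
\end{enumerate}

Let $y(u)$ be twice the length of a longest directed path from $s$ to $u$, so that $y(t)=2\lambda$.
Let $k_e$ be the number of inner vertices in the ladder of edge $e$, and give the dual of $e$ the weight $k_e+1$.
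Let $x(f)$ be the maximum weight of a directed path from $f_L$ to $f$, and put $W=x(f_R)+1$.
Then $W\leq1+(\mu-1)k+K+\mu\leq2K$.
Use the following rectangles, where $e$ denotes an edge from $u$ to $v$ with left face $f$ and right face $g$.
\[
\begin{array}{ll}
\text{pole } u & [0,\,W]\times[y(u),\,y(u)+1]\\
\text{other vertex } u & [x(\lft(u))+1,\,x(\rgt(u))]\times[y(u),\,y(u)+1]\\
\text{face } f & [x(f),\,x(f)+1]\times[y(\low(f))+1,\,y(\high(f))]\\
\text{room of } e & [x(f)+1,\,x(g)]\times[y(u)+1,\,y(v)]
\end{array}
\]
All of them have positive area, and the room of $e$ has width at least $k_e$.

By property 1, the top side of a vertex $u\neq t$ is partitioned by the bottom sides of the rooms of its outgoing edges and of the faces $f$ with $\low(f)=u$.
By property 2, the right side of a face $f\neq f_R$ is partitioned by the left sides of the rooms and non-pole vertices along its right boundary path.
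The symmetric statements hold for the bottom sides of vertices and the left sides of faces.
These partitions account exactly once for every side of every rectangle, except for the sides that make up the boundary of the box $[0,W]\times[0,2\lambda+1]$.
Hence the number of rectangles covering a generic point changes only at that boundary, where it passes from 0 to 1.
The rectangles therefore tile the box.

Cut the room of each edge $e$ by vertical lines into $k_e$ rectangles.
The partitions above list all contacts between the original tiles, so the contacts are now exactly the edges of $G(M)$.
Every interior point at which three or more rectangles meet lies in the relative interior of a side of a vertex or a face.
Thus no four rectangles meet, and the tiling is a rectangular dual.
\end{proof}

\end{document}
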